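\documentclass[10pt]{article}
\usepackage{amssymb,amsmath}

\newtheorem{dfn}{Definition}[section]
\newtheorem{rmk}{Remark}[section]
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]

\newcommand{\Pf}{\noindent{\em Proof}. }
\newcommand{\EPf}{\mbox{}\nolinebreak\hfill\rule{2mm}{2mm}\medbreak\par}
\newcommand{\R}{\mathbb R}
\newcommand{\A}{\mathbb A}
\newcommand{\B}{\mathbb B}
\newcommand{\Hh}{{\cal H}_\hbar}
\newcommand{\g}{\mathfrak g}
\newcommand{\p}{\mathfrak p}
\newcommand{\s}{\mathfrak s}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fd}{\mathfrak d}
\newcommand{\fk}{\mathfrak k}
\newcommand{\fl}{\mathfrak l}
\newcommand{\dd}{{\rm d}}
\newcommand{\pair}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\Exp}{Exp}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\arcsinh}{arcsinh}

\title{Universal Deformation Formulae and Solvable Symmetric Spaces:\\
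an Elementary Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Bieliavsky, Bonneau and Maeda on
universal deformation formulae for the symplectic Lie groups underlying certain
solvable symmetric spaces. It includes the strict quantization of these spaces,
on which the theorem depends. The argument rests on one identity, an exact
midpoint rule, and on the composition of integral kernels.
\end{abstract}

\section{Introduction}

Let $S$ be a Lie group and $\A$ a space of functions on $S$ that is stable under
the left translations $L_g^\star u:=u(g\,\cdot)$. Suppose that $\A$ carries an
associative product commuting with these translations. This product can then be
transferred to functions on any space on which $S$ acts. The rule for doing so is
called a {\bf universal deformation formula} ({\bf UDF}). Following \cite{BBM}, we
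call the deformation {\bf strict} when $\hbar$ is a number and the algebra is a
space of functions containing $C^\infty_c(S)$, or a completion of one. Its kernel
is of {\bf WKB type} \cite{We} when it has the form $A\,e^{i\Phi/\hbar}$ with $A$
and $\Phi$ real and invariant.

\noindent Strict formulae go back to Rieffel \cite{Ri} for vector groups. Formal
ones for `$ax+b$' are in \cite{GZ}, and strict ones for the Iwasawa subgroups of
$SU(1,n)$ are in \cite{BM}. The main result of \cite{BBM} (Theorem 4.1 there,
together with Theorems 3.1 and 6.1) is the following. The terms are defined in
Sections \ref{SSS} and \ref{SG}.

\begin{thm}\label{MAIN}
Let $M$ be a strictly geodesically convex, holonomy isotropic, split symplectic
symmetric space. Let $\s$ be a symplectic Lie algebra associated with it, and $S$
the connected simply connected Lie group of $\s$.
\begin{enumerate}
\item[(i)] $S$ acts simply transitively on $M$ by transvections.
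\item[(ii)] The WKB formula (\ref{WKB}) defines a left-invariant strict
deformation quantization of the symplectic Lie group $S\simeq M$. For each
$\hbar\neq0$ it extends to the product of a Hilbert algebra, on which all
symmetries of $M$ act by unitary automorphisms.
\item[(iii)] It induces a UDF for every Lie group having $S$ as a closed
subgroup, in particular for the split Abelian extensions of $S$.
\end{enumerate}
\end{thm}

\noindent The substance of the theorem lies in (ii), which \cite{BBM} takes from
Bieliavsky \cite{Bi02}. There one passes to a central extension of the
transvection algebra, studies its star representation for the Moyal product, and
derives from it an intertwining operator. Bieliavsky and Gayral
\cite[Chapter 5]{BG} later gave an operator approach, generalizing Unterberger's
Fuchs calculus \cite{Un}. They represent the symmetric space unitarily by the
orbit method, and study the resulting quantization map, its adjoint and its
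Berezin transform; see \cite{Bi26} for a recent survey. The Kohn--Nirenberg method
of \cite{BGNT} leads to a different product on related groups.

\noindent Our proof is closest to \cite{BG}. The kernel (\ref{KER}) below is
essentially their quantization map, and also Weyl's map composed with the
intertwiner of \cite{Bi02}; we claim no novelty for it. Our point is that the
theory surrounding it is not needed. We have $M=T^\star\fa$ for a vector space
$\fa$, and the transvections are generated by translations of $\fa$ and by shears
along certain differentials $\dd f$. These functions obey an exact midpoint rule,
$$
f(a+t)-f(a-t)=2\pair{\dd f(a)}{\phi(t)},
$$
with one map $\phi:\fa\to\fa$ serving for all of them. This identity gives the
invariance of the product, the invariance of the phase and the injectivity of
$\phi$. Associativity is that of kernel composition, and the expansion in $\hbar$
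comes from differentiating under an integral sign. No central extension,
representation theory, stationary phase argument or decomposition into
indecomposable factors is used.

\noindent After recalling the only facts we quote (Section \ref{SSS}), we proceed
in three steps. Section \ref{SQ} constructs the product, Section \ref{SG} the
group, and Section \ref{UDF} the UDF. The co-products studied in the last part of
\cite{BBM} are a separate subject, which we do not treat.

\section{Background on symplectic symmetric spaces}\label{SSS}

Let $(M,\omega,s)$ be a symplectic symmetric space with base point $o$. The
following facts are standard \cite{Lo,Bi95}. The Lie algebra of the transvection
group splits as $\g=\fk\oplus\p$ into the $\pm1$-eigenspaces of an involution
$\sigma$. One has $\p=T_oM$ and $[\p,\p]=\fk$, and $\fk$ acts faithfully on $\p$.
Extending $\omega_o$ by zero on $\fk$ gives a two-cocycle $\Omega$ of $\g$; in
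particular $\Omega$ is $\fk$-invariant. We call $(\g,\sigma,\Omega)$ a {\bf
symplectic triple}. Every such triple comes from a simply connected space, namely
the quotient of the simply connected group $\tilde G$ of $\g$ by the connected
subgroup with Lie algebra $\fk$. There
$$
s_{g.o}(g'.o)=g\,\sigma(g^{-1}g').o,\qquad \Exp_o(X)=\exp(X).o\quad(X\in\p).
$$
In particular, every symmetry is the product of $s_o$ and an element of $\tilde G$.

\begin{dfn}
$M$ is {\bf strictly geodesically convex} if any two points are joined by exactly
one geodesic, that is, if $\Exp_o$ is bijective.
\end{dfn}
We use only two consequences. First, $\Exp_o$ is a homeomorphism by invariance of
domain, so $M$ is simply connected. Secondly, $x\mapsto s_x(o)$ is injective,
because $s_{\Exp_oX}(o)=\Exp_o2X$. For midpoints in general symmetric spaces, see
\cite{Vo}.

\section{Strict quantization of elementary solvable spaces}\label{SQ}

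\subsection{The midpoint rule}

\begin{dfn}\label{ELEM}
A simply connected $M$ is {\bf elementary solvable} if $\g=\fb\rtimes\fa$ with
$\fa$ and $\fb=\fk\oplus\fl$ Abelian, where $\fa$ and $\fl$ are complementary
Lagrangian subspaces of $\p$.
\end{dfn}
In \cite{BBM} this condition is imposed on a central extension of $\g$. Dividing by
the added central line gives the condition above.

\noindent Set $n:=\dim\fa$ and $\rho(a):=\ad(a)|_\fb$. The operators $\rho(a)$
commute, and they exchange $\fk$ and $\fl$. For an entire function $F$ we write
$F(a)$ for $F(\rho(a))$; when $F$ is even, this preserves $\fk$ and $\fl$. We
identify $\fl$ with $\fa^\star$ by $\pair{l}{a}:=\Omega(a,l)$. The cocycle identity
reads
\begin{equation}\label{SYM}
\Omega(a,\rho(a')b)=\Omega(a',\rho(a)b)\qquad(a,a'\in\fa,\ b\in\fb).
\end{equation}
Hence the one-form $a\mapsto(e^{-a}b)_\fl$ on $\fa$ is closed, where the subscript
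denotes the $\fl$-component. Let $f_b$ be its primitive vanishing at $0$.

\noindent Writing $(a,b):=\exp a\exp b$, the law of $\tilde G$ is
$(a,b)(a',b')=(a+a',e^{-a'}b+b')$. Thus $M=\fa\times\fl$, with $(a,b).o=(a,b_\fl)$,
and for $c\in\fa$, $b\in\fb$,
\begin{equation}\label{ACT}
\exp(c).(a,l)=(a+c,l),\quad \exp(b).(a,l)=(a,l+\dd f_b(a)),\quad
s_o(a,l)=(-a,-l).
\end{equation}
These maps preserve the constant form $\Omega$ on $\fa\times\fl$, which therefore
equals $\omega$. In dual bases, the Poisson bracket is
$\{u,v\}=\sum_j(\partial_{a_j}u\,\partial_{l_j}v-\partial_{l_j}u\,\partial_{a_j}v)$.
Moreover
$$
s_{(a,l)}(o)=\exp(a)\exp(2l)\exp(a).o=(2a,2\cosh(a)l).
$$
So strict geodesic convexity implies the following condition, which we assume for
the rest of this section:
\begin{equation}\label{C}
\cosh(a)|_\fl\ \mbox{ is invertible for every }a\in\fa.
\end{equation}

\begin{dfn}
The {\bf twisting map} \cite{Bi02} is the odd smooth map $\phi:\fa\to\fa$ given by
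$$
\pair{l}{\phi(t)}:=\Omega\Big(t,\frac{\sinh t}{t}\,l\Big)\qquad(l\in\fl).
$$
\end{dfn}
Integrating $\dd f_l$ along $[0,t]$ gives $\pair{l}{\phi(t)}=f_l(t)$. Hence
$\dd\phi_t$ is the transpose of $\cosh(t)|_\fl$, and the Jacobian of $\phi$ is the
even function $J(t):=\det\cosh(t)|_\fl$.

\begin{lem}[midpoint rule]\label{MID}
For all $b\in\fb$ and $a,t\in\fa$,
$$
f_b(a+t)-f_b(a-t)=2\pair{\dd f_b(a)}{\phi(t)}.
$$
\end{lem}
\Pf The left-hand side is
$\int_{-1}^1\Omega(t,e^{-\tau t}e^{-a}b)\,\dd\tau
=2\,\Omega\big(t,\frac{\sinh t}{t}(e^{-a}b)_\fl\big)$.
\EPf

\begin{prop}\label{DIFF}
Every $\rho(a)$ has real spectrum, and $\phi$ is a diffeomorphism of $\fa$.
Moreover $J=\prod_{j=1}^n\cosh\lambda_j$ for some real linear forms $\lambda_j$ on
$\fa$.
\end{prop}
\Pf By (\ref{C}), $\phi$ is a local diffeomorphism. Suppose
$\phi(a+t)=\phi(a-t)$. Lemma \ref{MID} with $b=l\in\fl$ gives
$\pair{\cosh(a)l}{\phi(t)}=0$ for all $l$, so $\phi(t)=0=\phi(0)$. Repeating the
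argument gives $\phi(2^{-j}t)=0$ for all $j$, whence $t=0$. Thus $\phi$ is
injective.

Given $a\in\fa$ and an odd real polynomial $P(z)=zQ(z)$, define $a_P\in\fa$ by
$\Omega(a_P,b)=\Omega(a,Q(a)b)$ for $b\in\fb$; both sides vanish on $\fk$. We claim
that $T:=\rho(a_P)-P(a)$ is zero. For $c\in\fa$, (\ref{SYM}) gives
$$
\Omega(c,\rho(a_P)b)=\Omega(a_P,\rho(c)b)=\Omega(a,\rho(c)Q(a)b)=\Omega(c,P(a)b),
$$
so $T\fb\subset\fk$. Then $[c,Tb]=T[c,b]\in\fl\cap\fk=0$. As also $[\fl,Tb]=0$,
faithfulness gives $Tb=0$.

Suppose $\rho(a)$ had a non-real eigenvalue $\lambda$. Either $\lambda$ is
imaginary, or $\lambda$ and $\lambda^3$ span ${\mathbb C}$ over $\R$, so we can
choose $P$ with $P(\lambda)=i\pi/2$. Take a complex eigenvector of $\rho(a_P)$ for
this value. Its $\fl$-component is non-zero, since $\rho(a_P)\fk\subset\fl$, and it
is killed by $\cosh(a_P)$. This contradicts (\ref{C}).

The spectrum being real, we can now choose an odd $P$ that agrees with $\arcsinh$
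to order $\dim\fb+1$ at each eigenvalue of $\pm\rho(a)$. The entire function
$F(z):=\sinh(P(z))/z$ then satisfies $F(a)={\rm id}$. Therefore
$\Omega(\phi(a_P),l)=\Omega(a,F(a)l)=\Omega(a,l)$, that is, $\phi(a_P)=a$. Thus
$\phi$ is onto.

Finally, $\fb$ is the sum of the generalized weight spaces $\fb_\lambda$,
$\lambda\in\fa^\star$, and $\sigma\fb_\lambda=\fb_{-\lambda}$. So $\fl$ is the sum of
the spaces $\fl\cap(\fb_\lambda+\fb_{-\lambda})$, on which $\cosh(t)$ has the single
eigenvalue $\cosh\lambda(t)$.
\EPf

\subsection{The product}

Fix dual Lebesgue measures on $\fa$ and $\fl$, and set
$$
\hat u(a,\alpha):=\int_\fl e^{-i\pair{l}{\alpha}}u(a,l)\,\dd l,\qquad
\phi_\hbar(t):=\frac2\hbar\,\phi\Big(\frac{\hbar t}2\Big),\qquad
J_\hbar(t):=J\Big(\frac{\hbar t}2\Big).
$$
For $\hbar\ne0$, let $\Hh$ be the completion of $C^\infty_c(M)$ for the norm
$$
\|u\|_\hbar^2:=\int|\hat u(a,\alpha)|^2\,{\rm Jac}_{\phi_\hbar^{-1}}(\alpha)\,
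\dd a\,\dd\alpha=\int|\hat u(a,\phi_\hbar(t))|^2\,\dd a\,\dd t.
$$
For points $x_j=(a_j,l_j)$, the {\bf amplitude} is $J(a_1-a_2)$ and the {\bf phase}
is
$$
\Phi(x_0,x_1,x_2):=\pair{l_0}{\phi(a_1-a_2)}+\pair{l_1}{\phi(a_2-a_0)}
+\pair{l_2}{\phi(a_0-a_1)}.
$$
For $u,v\in C^\infty_c(M)$, the {\bf WKB product} is
\begin{equation}\label{WKB}
u\star_\hbar v(x_0):=\frac1{(\pi\hbar)^{2n}}\int_{M\times M}J(a_1-a_2)\,
e^{\frac{2i}\hbar\Phi(x_0,x_1,x_2)}\,u(x_1)\,v(x_2)\,\dd x_1\,\dd x_2.
\end{equation}
This is the product of \cite{Bi02,BBM} up to a rescaling of $\hbar$. We have fixed
the constants so that (iii) below holds as written.

\begin{thm}\label{QUANT}
Let $M$ be elementary solvable and satisfy (\ref{C}); for instance, let it be
strictly geodesically convex.
\begin{enumerate}
\item[(i)] For $\hbar\neq0$, the product $\star_\hbar$ extends continuously to
$\Hh$. With complex conjugation as involution, $\Hh$ is a Hilbert algebra,
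isomorphic to the algebra of Hilbert--Schmidt operators on $L^2(\fa)$.
\item[(ii)] The symmetries and transvections of $M$ act on $\Hh$ by unitary
automorphisms. They preserve the amplitude and the phase.
\item[(iii)] For $u,v\in C^\infty_c(M)$, the function
$(\hbar,x)\mapsto u\star_\hbar v(x)$ extends smoothly to $\R\times M$. Its Taylor
coefficients at $\hbar=0$ are invariant bidifferential operators, and
$$
u\star_\hbar v=uv+\frac\hbar{2i}\{u,v\}+O(\hbar^2).
$$
\end{enumerate}
\end{thm}
\Pf (i) Attach to $u$ the kernel
\begin{equation}\label{KER}
K_u(p,q):=(2\pi|\hbar|)^{-n}\,
\hat u\Big(\frac{p+q}2,\ \frac2\hbar\,\phi\Big(\frac{p-q}2\Big)\Big)
\qquad(p,q\in\fa).
\end{equation}
Since $J\geq1$, the weight defining $\|\cdot\|_\hbar$ takes values in $(0,1]$. By
Plancherel's theorem, $u\mapsto\hat u$ therefore identifies $\Hh$ with the whole
weighted $L^2$ space. As $\phi$ is a diffeomorphism, $u\mapsto K_u$ is a constant
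multiple of a unitary map from $\Hh$ onto $L^2(\fa\times\fa)$. As $\phi$ is odd,
$K_{\bar u}(p,q)=\overline{K_u(q,p)}$. So $\Hh$ is a Hilbert algebra for the
product $(u,v)\mapsto w$ defined by
$$
K_w(p,q)=\int_\fa K_u(p,r)\,K_v(r,q)\,\dd r.
$$
It remains to identify $w$ when $u,v\in C^\infty_c(M)$. With $a=(p+q)/2$,
$p-r=\hbar t_1$ and $r-q=\hbar t_2$, the last formula reads
\begin{equation}\label{CONV}
\hat w(a,\phi_\hbar(t))=\frac1{(2\pi)^n}\int_{t_1+t_2=t}
\hat u\big(a+\tfrac\hbar2t_2,\phi_\hbar(t_1)\big)\,
\hat v\big(a-\tfrac\hbar2t_1,\phi_\hbar(t_2)\big)\,\dd t_1.
\end{equation}
For fixed $a$, the integrand has compact support in $(t_1,t_2)$. Fourier inversion
with $\alpha=\phi_\hbar(t)$ gives
\begin{multline}\label{SMOOTH}
w(a,l)=\frac1{(2\pi)^{2n}}\int e^{i\pair{l}{\phi_\hbar(t_1+t_2)}}\,
J_\hbar(t_1+t_2)\\
\times\hat u\big(a+\tfrac\hbar2t_2,\phi_\hbar(t_1)\big)\,
\hat v\big(a-\tfrac\hbar2t_1,\phi_\hbar(t_2)\big)\,\dd t_1\,\dd t_2.
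\end{multline}
Substituting $a_1=a+\hbar t_2/2$ and $a_2=a-\hbar t_1/2$, and writing out $\hat u$
and $\hat v$, we obtain (\ref{WKB}) at $x_0=(a,l)$.

(ii) It suffices to treat the three maps $g$ in (\ref{ACT}). For these,
$K_{u\circ g}(p,q)$ equals respectively
\begin{equation}\label{COV}
K_u(p+c,q+c),\qquad e^{\frac i\hbar f_b(p)}\,K_u(p,q)\,e^{-\frac i\hbar f_b(q)},
\qquad K_u(-p,-q).
\end{equation}
Indeed, the shear multiplies $\hat u(a,\alpha)$ by $e^{i\pair{\dd f_b(a)}{\alpha}}$,
and the middle formula is then Lemma \ref{MID}. The other two are immediate. In
each case the operator with kernel $K_u$ is conjugated by a unitary independent of
$u$, which proves the first assertion.

For the second, only the effect of a shear on $\Phi$ needs checking. Write
$a_0,a_1,a_2$ as the midpoints of $[p,q]$, $[p,r]$, $[r,q]$. By Lemma \ref{MID},
$2\Phi$ changes by
$$
\big(f_b(p)-f_b(q)\big)+\big(f_b(r)-f_b(p)\big)+\big(f_b(q)-f_b(r)\big)=0.
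$$

(iii) We have $\phi_\hbar(t)=\int_0^1\dd\phi_{\tau\hbar t/2}(t)\,\dd\tau$. So the
integrand of (\ref{SMOOTH}) is smooth in all variables, also at $\hbar=0$, where
$\phi_0={\rm id}$ and $J_0=1$. Let $(\hbar,a,l)$ range over a compact set. On the
support of the integrand, $\hbar t_1$ and $\hbar t_2$ stay bounded. There, all
$\hbar$-derivatives of the terms $\phi_\hbar$ and $J_\hbar$ are bounded by
polynomials in $(t_1,t_2)$. Also $|\phi_\hbar(t_j)|\geq\varepsilon|t_j|$ for some
$\varepsilon>0$, because $\phi^{-1}$ is Lipschitz on bounded sets. Since $\hat u$
and $\hat v$ are Schwartz functions, every derivative of the integrand is dominated
by a rapidly decreasing function of $(t_1,t_2)$. We may therefore differentiate
under the integral sign.

At $\hbar=0$, each $\hbar$-derivative of the integrand is a finite sum of terms
$$
\mbox{(polynomial in $l,t_1,t_2$)}\cdot e^{i\pair{l}{t_1+t_2}}\,
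\partial^\beta\hat u(a,t_1)\,\partial^\gamma\hat v(a,t_2).
$$
By Fourier inversion it yields a bidifferential operator, which is invariant by
(ii). The term of order zero is $uv$. As $\phi_\hbar$ and $J_\hbar$ are even in
$\hbar$, only the shifts of $a$ contribute at order one. They give
$\frac12(t_2\cdot\partial_a\hat u)\,\hat v-\frac12\hat u\,(t_1\cdot\partial_a\hat v)$.
Multiplication by $t_j$ corresponds to $-i\partial_l$ on the $j$-th factor, so the
coefficient of $\hbar$ is $\frac1{2i}\{u,v\}$.
\EPf

\begin{rmk}\label{FORMAL}{\rm
The Taylor series in (iii) is an associative formal product. To see this, consider
families $(u_\hbar)_{\hbar\in\R}$ such that $\hat u_\hbar(a,\alpha)$ is smooth in
$(\hbar,a,\alpha)$ and compactly supported in $(a,\alpha)$, locally uniformly in
$\hbar$. Since $(\hbar,t)\mapsto(\hbar,\phi_\hbar(t))$ is a diffeomorphism,
(\ref{CONV}) shows that they form an associative algebra. By (\ref{SMOOTH}), their
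Taylor series multiply by the formal product. Formal associativity thus holds on a
dense subspace of the Schwartz space, and hence everywhere, being an identity
between differential operators.}
\end{rmk}

\section{The associated symplectic Lie groups}\label{SG}

\begin{dfn}
$M$ is {\bf holonomy isotropic} if $\fl_1:=[\fk,\p]$ is isotropic. It is moreover
{\bf split} if $[\g,\g]$ has a complementary subalgebra in $\g$.
\end{dfn}
The next lemma condenses the linear algebra of \cite[Section 4]{BBM}; the argument
is essentially theirs.

\begin{lem}\label{HI}
Let $M$ be holonomy isotropic and split. Then $[\g,\g]=\fk\oplus\fl_1$ is Abelian,
and $\p=\fl_1\oplus\fa_1\oplus V$, where $\fa_1$ is Abelian and dual to $\fl_1$, and
$V$ is central, symplectic and orthogonal to $\fl_1\oplus\fa_1$.
\end{lem}
\Pf By invariance of $\Omega$, we have $[\fk,\fl_1^\perp]=0$, and in particular
$[\fk,\fl_1]=0$. Hence $[\fk,\fk]$ kills $\p$, so it vanishes. For $k\in\fk$,
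$x\in\p$ and $y\in\fl_1^\perp$, it follows that
$[[k,x],y]=[k,[x,y]]-[x,[k,y]]=0$. So $\fl_1^\perp$ commutes with $[\g,\g]$, and
$[\g,\g]$ is Abelian.

A subalgebra complementary to $[\g,\g]$ is Abelian. So is its projection $\fa'$ to
$\p$, because the $\fk$-component of $[x,y]$ is $[x_\p,y_\p]$. We have
$\p=\fl_1\oplus\fa'$. Put $V:=\fa'\cap\fl_1^\perp$, which is central by the above.
It is a complement in $\fl_1^\perp$ to the radical $\fl_1$, hence symplectic. Put
$\fa_1:=\fa'\cap V^\perp$. Then $\fa'=\fa_1\oplus V$, and $\fa_1$ is a complement to
$\fl_1^\perp$ in $\p$, hence dual to $\fl_1$.
\EPf

\noindent As in \cite{BBM}, the symplectic form is normalized so that $\fa_1$ is
isotropic. This amounts to subtracting from $\Omega$ the cocycle
$\Omega|_{\fa_1\times\fa_1}$, extended by zero on $[\g,\g]\oplus V$, and it does not
change the symmetries. (Remark \ref{MAG} shows that the normalization can be
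dropped.) Write $V=\fa_0\oplus\fl_0$ as a sum of Lagrangians. Then a simply
connected $M$ is elementary solvable, with
$$
\fa:=\fa_1\oplus\fa_0,\qquad\fl:=\fl_1\oplus\fl_0,\qquad\fb=[\g,\g]\oplus\fl_0.
$$

\noindent Now let $M$ be strictly geodesically convex. By Proposition \ref{DIFF},
the weights of $\fa$ on $[\g,\g]$ are real. By Lemma \ref{HI},
$[\fa,[\g,\g]]=[\g,\g]$. The zero generalized weight space $W$ of $[\g,\g]$ thus
satisfies $[\fa,W]=W$, while $\fa$ acts nilpotently on it; so $W=0$. Choose one
weight from each pair $\pm\lambda$, and let $\fb^+$ be the sum of the corresponding
generalized weight spaces. Then
\begin{equation}\label{PLUS}
[\g,\g]=\fb^+\oplus\sigma\fb^+.
\end{equation}

\begin{dfn}
The {\bf symplectic Lie algebra associated with} $M$ and these choices is
$\s:=(\fb^+\rtimes\fa_1)\oplus V$, with the form $\Omega|_\s$.
\end{dfn}
This is the real form of the algebra of \cite{BBM}, where the same choices are made
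factor by factor.

\medskip
\noindent{\em Proof of Theorem \ref{MAIN} (i) and (ii).} We have $\s=\fd\rtimes\fa$
with $\fd:=\fb^+\oplus\fl_0$, so $S=\{(a,b)\in\tilde G\,|\,b\in\fd\}$. By
(\ref{PLUS}), the map $b\mapsto b_\fl=\frac12(b-\sigma b)$ is an isomorphism from
$\fd$ onto $\fl$. The orbit map
$$
S\to M:(a,b)\mapsto(a,b_\fl)
$$
is therefore a diffeomorphism. It carries left translations to transvections, and
it pulls $\omega$ back to the left-invariant form with value $\Omega|_\s$ at the
identity, which is thus symplectic. This proves (i), and (ii) is now Theorem
\ref{QUANT}.
\EPf

\begin{rmk}\label{MAG}{\rm
Without the normalization, $\omega$ has the additional constant term
$B:=\Omega|_{\fa\times\fa}$, and $\{u,v\}$ has the additional term
$-B(\partial_lu,\partial_lv)$. As in the magnetic Weyl calculus \cite{MP}, multiply
(\ref{KER}) by $e^{-iB(p,q)/2\hbar}$. The first formula in (\ref{COV}) acquires the
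factor $e^{i(B(p,c)-B(q,c))/2\hbar}$, so it is still a unitary conjugation, and the
other two are unchanged. The integrands of (\ref{CONV}) and (\ref{SMOOTH}) acquire
the factor $e^{-i\hbar B(t_1,t_2)/2}$, which supplies the missing term of the
bracket. So Theorem \ref{QUANT} holds with the phase $\Phi-B(a_1-a_0,a_2-a_0)$.}
\end{rmk}

\section{Universal deformation formulae}\label{UDF}

A UDF evaluates functions at points, so we first exhibit an algebra of genuine
functions. Let $\A$ consist of the bounded continuous functions
$u(a,l)=(2\pi)^{-n}\int e^{i\pair{l}{\alpha}}\hat u(a,\alpha)\,\dd\alpha$, where
$\hat u$ is bounded and continuous and $\sup_a|\hat u(a,\cdot)|$ is integrable. This
space contains $C^\infty_c(M)$ and does not depend on $\hbar$.

\begin{lem}\label{ALG}
Composition of the kernels (\ref{KER}) makes $\A$ an associative algebra, on which
symmetries and transvections act by automorphisms.
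\end{lem}
\Pf This is the usual argument for kernels dominated by a convolution. Set
$F_u(t):=\sup_a|\hat u(a,\phi_\hbar(t))|$. For continuous $\hat u$, membership in
$\A$ means $F_u\in L^\infty\cap L^1(J_\hbar\,\dd t)$. Proposition \ref{DIFF} gives
$1\leq J(t+t')\leq2^nJ(t)J(t')$, so this space is stable under convolution. By
(\ref{CONV}), $F_w\leq(2\pi)^{-n}F_u*F_v$, and $\hat w$ is continuous by dominated
convergence. Associativity follows from Fubini's theorem, and invariance from
(\ref{COV}).
\EPf

\begin{thm}\label{IND}
Let $(\A,\star)$ be any left-invariant associative algebra of functions on a group
$S$, and let $S$ act on the right on a set $X$. For a function $u$ on $X$, put
$u_x(g):=u(xg)$. Then $\B:=\{u\,|\,u_x\in\A\mbox{ for all }x\in X\}$ is an
associative algebra under
$$
(u\star v)(x):=(u_x\star v_x)(e).
$$
Every bijection of $X$ commuting with $S$ acts on $\B$ as an automorphism.
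\end{thm}
\Pf The map $u\mapsto(x\mapsto u_x)$ identifies $\B$ with the space of maps
$U:X\to\A$ satisfying $U(xg)=L_g^\star U(x)$. Its inverse is evaluation at $e$.
Since $L_g^\star$ is an automorphism of $\A$, such maps form an algebra under the
pointwise product, and this is the stated product. The last assertion is clear in
this description.
\EPf

\noindent{\em Proof of Theorem \ref{MAIN} (iii).} Let $S$ be closed in a Lie group
$G$. Apply Theorem \ref{IND} to the algebra of Lemma \ref{ALG} and to $X=G$, with
$S$ acting by right multiplication. Left translations commute with this action, so
$\B$ is a left-invariant algebra on $G$. It contains $C^\infty_c(G)$. By Theorem
\ref{QUANT}~(iii), its product deforms the pointwise one along the left-invariant
Poisson structure defined by $(\s,\Omega|_\s)$. A second application of Theorem
\ref{IND}, to $G$ and $\B$, gives the UDF for actions of $G$. When $G=Q\rtimes S$,
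the product on $G$ is $(u\star v)_q=u_q\star v_q$ for $q\in Q$, which is the formula
of \cite[Theorem 6.1]{BBM}.
\EPf

\noindent The description by equivariant maps applies equally with values in $\Hh$
or, by Remark \ref{FORMAL}, in $C^\infty(S)[[\hbar]]$.

\begin{rmk}{\rm
One may also start from the group, using the doubling construction of
\cite[Proposition 5.2]{BBM}. Let $\s=\fd\rtimes_\rho\fa$, with $\fa$ and $\fd$
Abelian, carry an exact symplectic form $\omega$, and let every $\rho(a)$ have real
spectrum. By exactness, $\fa$ and $\fd$ are dual Lagrangians and $\s$ has no centre.
Also $[\fa,\fd]=\fd$: if $c\in\fa$ is orthogonal to $[\fa,\fd]$, then
$\omega(\fa,[c,\fd])=0$ by the cocycle identity, so $c$ is central. Let $\fa$ act on
$\fb:=\fd\oplus\fd$ by $\rho\oplus(-\rho)$, and let $\sigma$ exchange the two
summands and equal $-1$ on $\fa$. Set $\Omega(a,(Y,Z)):=\omega(a,Y-Z)$, with $\fa$
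and $\fb$ isotropic. This is a symplectic triple as in Definition \ref{ELEM}, and it
satisfies (\ref{C}). Since $\fd\oplus0$ projects isomorphically onto $\fl$, the
group of $\s$ acts simply transitively, and all the above applies to it.}
\end{rmk}

\end{document}
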